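\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumitem}

\newlist{zlist}{enumerate}{1}
\setlist[zlist]{label={\rm(\arabic*)},leftmargin=2.5em}
\newlist{blist}{enumerate}{1}
\setlist[blist]{label={\rm(\alph*)},leftmargin=2.5em}
\newlist{rlist}{enumerate}{1}
\setlist[rlist]{label={\rm(\roman*)},leftmargin=2.5em}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}[theorem]{}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Con}[1]{{#1}\text{-}\mathrm{Contra}}
\newcommand{\colim}{\varinjlim}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}

\begin{document}

\title{On Direct Limits in Agreeable Categories of Contramodules}
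\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An abelian category is called \emph{agreeable} if its coproducts embed in the
corresponding products (Mitchell's axiom C2). By a theorem of Positselski and
\v S\v tov\'\i\v cek, an agreeable category with an injective cogenerator has
exact direct limits.

We settle the corresponding problem for categories with a projective generator.
The answer is negative: the contramodules over the ring of row-finite upper
triangular $\omega_1\times\omega_1$-matrices with constant row sums form an
agreeable category which is not a Grothendieck category. We also determine how
much exactness the axiom does enforce. Direct limits over a directed set $I$ are
exact in all agreeable categories of contramodules if and only if $I$ has
countable cofinality. Moreover, every set of uncountable regular cardinals is, for
some such category, precisely the set of regular lengths of chains for which
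exactness fails.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A direct sum of modules is a submodule of the direct product, and direct limits of
modules are exact. In a complete and cocomplete abelian category both properties
may fail, but the second one implies the first. This paper deals with the reverse
implication for categories with a projective generator. Let us first describe the
setting.

\begin{thm}\label{axioms}{\bf Coproducts inside products.} \em
For a complete and cocomplete abelian category $\A$, Mitchell \cite[III.1]{Mi}
considers the conditions
\begin{itemize}[leftmargin=3.5em]
\item[(C1)] coproducts are exact;
\item[(C2)] the canonical morphisms $\coprod_i M_i\to\prod_i M_i$ are monomorphisms;
\item[(C3)] direct limits are exact.
\end{itemize}
The first and the last of these are Grothendieck's axioms AB4 and AB5 from
\cite{Gr}, and one has (C3)$\Ra$(C2)$\Ra$(C1). Categories satisfying (C2) are
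called \emph{agreeable}, a term due to Corner (see \cite{PS3}). Positselski and
\v S\v tov\'\i\v cek proved in \cite{PS1} that (C2) implies (C3) whenever $\A$ has
an injective cogenerator.
\end{thm}

Many categories in which (C3) fails are of the dual type.

\begin{thm}\label{question}{\bf Contramodules.} \em
Over a complete and separated topological ring $R$ with a base of open right
ideals, a \emph{contramodule} is a left module in which infinite linear
combinations can be formed, provided the coefficients converge to zero. The
contramodules form a locally presentable abelian category $\Con R$ with projective
generator $R$. Such categories occur, for example, as the hearts associated with
infinitely generated tilting modules (see \cite{PR}, \cite{PS2}). In general they
have no injective cogenerator, so the theorem just quoted does not apply. For a
discrete ring both (C2) and (C3) hold, and for the ring $\Z_p$ of $p$-adic integers
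both fail. This leads to the following question.
\begin{quote}
\emph{Is an agreeable abelian category with a projective generator, in particular
an agreeable category of contramodules, a Grothendieck category?}
\end{quote}
As far as we know, it has not been answered in the literature. We show that the
answer is no, and we find exactly which direct limits have to be exact.
\end{thm}

Section 2 collects the facts on agreeable categories and contramodules which are
used later.

In Section 3 the two axioms are translated into properties of the ring $R$.
Agreeability means that summable families in $R$ have \emph{local units}
(see \ref{crit-agree}). Given this, exactness of the direct limits over a directed
set $I$ means that they have \emph{partitions of unity} indexed by $I$
(see \ref{crit-exact}). Expressing exactness by the existence of infinitary
operations is the method of \cite{PS1}, where it is applied to inverse limits of
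algebras over a monad. Our criteria show that the question has a positive answer if
$R$ is commutative or has a countable base of neighbourhoods of zero
(see \ref{positive}).

Section 4 contains the construction. With a directed set $\La$ we associate the
ring $R_\La$ of row-finite upper triangular $\La\times\La$-matrices all of whose
rows have the same sum. If countable subsets of $\La$ are bounded, then
$\Con{R_\La}$ is agreeable, and its direct limits over $I$ are exact if and only if
every map $\La\to I$ is bounded on a cofinal subset (Theorem \ref{main}). The
choice $\La=I=\omega_1$ answers the question (see \ref{counter}).

In Section 5 we vary $\La$. Agreeability enforces the exactness of direct limits
over $I$ precisely when $I$ has countable cofinality (Theorem \ref{cofinality}),
and the lengths of the chains for which exactness fails can be any prescribed set
of uncountable regular cardinals (Theorem \ref{spectrum}). All these results are
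theorems of ZFC. As a further consequence, it is undecidable in ZFC whether direct
limits over $\N^\N$ are exact in $\Con{R_{\omega_1}}$ (see \ref{independent}).

\section{Preliminaries}

Rings are associative with unit, and \emph{almost all} means all but finitely
many. For a coproduct $\coprod_i M_i$ in an additive category we write $\iota_i$
for the injections, and $\pi_i:\coprod_j M_j\to M_i$ for the morphism with
$\pi_i\iota_i=1$ and $\pi_i\iota_j=0$ for $j\ne i$.

\begin{thm}\label{directed}{\bf Directed sets.} \em
A \emph{directed set} is a partially ordered set $I$ in which every finite subset
has an upper bound. It is \emph{$\sigma$-directed} if every countable subset has an
upper bound. A subset $G\subseteq I$ is \emph{cofinal} if every element of $I$ lies
below some element of $G$, and $I$ has \emph{countable cofinality} if it has a
finite or countably infinite cofinal subset.

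A cocomplete abelian category is called \emph{$I$-exact} if the direct limit
functor on its $I$-indexed diagrams is exact, that is, preserves monomorphisms. Thus
a Grothendieck category is a cocomplete abelian category which has a generator and
is $I$-exact for all directed sets $I$.
\end{thm}

\begin{thm}\label{agreeable}{\bf Agreeable categories.} \em
A cocomplete abelian category $\A$ is \emph{agreeable} if, for every object $A$ and
every family $(M_i)_{i\in I}$, the map
\begin{equation}\label{pairing}
\A\Big(A,\coprod_{i} M_i\Big)\longrightarrow\prod_{i}\A(A,M_i),\qquad
g\longmapsto(\pi_i g)_{i\in I},
\end{equation}
is injective. If $\A$ has products, this is condition (C2). In the terminology of
\cite[3.1]{MW}, it says that (\ref{pairing}) is a rational pairing between the
diagonal functor $\A\to\A^I$ and the coproduct functor.
\end{thm}

The next observation is presumably well known.

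\begin{proposition}\label{countable}
Let $\A$ be a cocomplete agreeable abelian category. Then
\begin{zlist}
\item coproducts in $\A$ are exact;
\item $\A$ is $I$-exact for every directed set $I$ of countable cofinality.
\end{zlist}
\end{proposition}

\begin{proof}
(1) We argue as in \cite[III.1]{Mi} or \cite[3.7(2)]{MW}. Let $u_i:M_i\to N_i$ be
monomorphisms and let $g:A\to\coprod M_i$ satisfy $(\coprod u_i)g=0$. Then
$u_i\pi_ig=0$ and hence $\pi_ig=0$ for all $i$. So $g=0$.
\smallskip

(2) Passing to a cofinal sequence $i_0\le i_1\le\cdots$, we may take $I=\omega$.
The direct limit of a sequence $\varphi_n:M_n\to M_{n+1}$ is the cokernel of
$$d:\coprod M_n\to\coprod M_n,\qquad d\iota_n=\iota_n-\iota_{n+1}\varphi_n .$$
We have $\pi_0d=\pi_0$ and $\pi_{n+1}d=\pi_{n+1}-\varphi_n\pi_n$. If $dg=0$, it
follows by induction that all $\pi_ng$ vanish, and so $g=0$. Thus $d$ is a
monomorphism for every sequence, and the claim follows from (1) and the Snake Lemma.
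\end{proof}

\begin{thm}\label{top-ring}{\bf Topological rings.} \em
By a \emph{topological ring} we always mean a complete and separated topological
ring $R$ in which the open right ideals form a base of neighbourhoods of zero. A
family $(t_x)_{x\in X}$ in $R$ is \emph{summable} if each open right ideal contains
$t_x$ for almost all $x$. It then has a sum $\sum_x t_x$ in $R$.

If $(t_x)$ is summable, then so are $(t_xr_x)$, for arbitrary $r_x\in R$, and the
family of partial sums $\big(\sum_{p(x)=y}t_x\big)_{y\in Y}$, for any map
$p:X\to Y$. If $(r_y)_{y\in Y}$ and all the families $(t_{y,x})_{x\in X_y}$ are
summable, then so is $(r_yt_{y,x})_{y,x}$.
\end{thm}

\begin{thm}\label{contra}{\bf Contramodules.} \em
Let $R[[X]]$ be the set of formal sums $\sum_{x\in X}t_xx$ with summable
coefficients in the topological ring $R$. Expanding brackets makes
$X\mapsto R[[X]]$ a monad on the category of sets, and its algebras are the (left)
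\emph{$R$-contramodules}. So a contramodule is a set $M$ in which an element
$\sum_x t_xm_x$ is defined for any summable family $(t_x)$ in $R$ and any family
$(m_x)$ in $M$, such that $1m=m$ and
\begin{align}
\sum_{x}t_x\,m_{p(x)}&=\sum_{y}\Big(\sum_{p(x)=y}t_x\Big)m_y
   \qquad\text{for any map } p:X\to Y,\label{collect}\\
\sum_y r_y\Big(\sum_{x}t_{y,x}\,m_{y,x}\Big)&=\sum_{y,x}(r_yt_{y,x})\,m_{y,x}.
   \label{expand}
\end{align}
Morphisms are the maps which preserve these sums. By (\ref{collect}), terms with
$t_x=0$ may be omitted. Since $0$ is the empty sum, (\ref{expand}) shows the same
for terms with $m_x=0$. On the other hand, $\sum_x t_xm_x$ may be nonzero although
every product $t_xm_x$ is zero.

We use the following standard facts (see \cite[Sections 1 and 5]{PR} or
\cite[Section 6]{PS2}).
\begin{rlist}
\item $\Con R$ is a locally presentable abelian category. In particular, it is
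complete and cocomplete.
\item The forgetful functor from $\Con R$ to left $R$-modules is exact and
faithful, and it preserves products. Hence products in $\Con R$ are exact.
\item The free contramodule $R$ on one element is a projective generator, and
$R[[X]]$ is the coproduct of $X$ copies of $R$. Sums in $R[[X]]$ are computed
coefficientwise in the topological ring $R$.
\end{rlist}
\end{thm}

\begin{lemma}\label{generate}
Let $(g_i:M_i\to M)_{i\in I}$ be a jointly epimorphic family in $\Con R$. Then
every element of $M$ has the form $\sum_{x\in X}t_x\,g_{p(x)}(m_x)$, with a summable
family $(t_x)$, a map $p:X\to I$ and elements $m_x\in M_{p(x)}$.
\end{lemma}

\begin{proof}
Let $X$ be the disjoint union of the sets $M_i$. The $g_i$ define a map $X\to M$
and hence a morphism $R[[X]]\to M$. Its image contains the images of all the $g_i$.
So its cokernel is zero and it is surjective.
\end{proof}

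\section{Local units and partitions of unity}

In this section $R$ is any topological ring in the sense of \ref{top-ring}.

\begin{thm}\label{units}{\bf Families over a set.} \em
A \emph{family over} a set $I$ is a pair $(t,p)$, where $t=(t_x)_{x\in X}$ is a
summable family in $R$ and $p:X\to I$ is a map.

A \emph{local unit} for $(t,p)$ is a summable family $(e_i)_{i\in I}$ in $R$ with
$$e_{p(x)}t_x=t_x\quad\text{for all }x\in X .$$

If $I$ is a directed set, a \emph{partition of unity} for $(t,p)$ is a summable
family $(f_i)_{i\in I}$ in $R$ with
$$\sum_{i\in I}f_i=1\qquad\text{and}\qquad
  f_it_x=0\quad\text{whenever }p(x)\not\le i .$$

For example, the family $(p^n)_{n\in\N}$ in $\Z_p$, taken over $\N$ by the identity
map, has neither a local unit nor a partition of unity.
\end{thm}

\begin{proposition}\label{crit-agree}
The following are equivalent:
\begin{blist}
\item the category $\Con R$ is agreeable;
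\item every family $(t,p)$ over any set has a local unit.
\end{blist}
\end{proposition}

\begin{proof}
Condition (a) says that an element $\xi$ of a coproduct $\coprod_i M_i$ is zero as
soon as all $\pi_i\xi$ are zero.
\smallskip

(b)$\Ra$(a) By Lemma \ref{generate}, we can write
$\xi=\sum_x t_x\,\iota_{p(x)}m_x$. Then $\pi_i\xi=\sum_{p(x)=i}t_xm_x$. If $(e_i)$
is a local unit for $(t,p)$, we get from (\ref{expand})
$$\sum_i e_i\,\iota_i\pi_i\xi=\sum_x (e_{p(x)}t_x)\,\iota_{p(x)}m_x=\xi .$$
So $\xi=0$ if all $\pi_i\xi$ vanish.
\smallskip

(a)$\Ra$(b) Given $(t,p)$ over $I$, put $X_i=p^{-1}(i)$ and let $M_i$ be the
cokernel of
$$h_i:R\to R[[X_i]],\qquad r\mapsto\sum_{x\in X_i}(rt_x)\,x .$$
Coproducts preserve cokernels, so the sequence
$$R[[I]]\xrightarrow{\ h\ }R[[X]]\longrightarrow\coprod_i M_i\longrightarrow0,
 \qquad h=\coprod_i h_i,$$
is exact. The element $\theta=\sum_x t_xx$ of $R[[X]]$ has the components $h_i(1)$.
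Thus all components of its image in $\coprod_i M_i$ vanish, and by (a) this image is
zero. Therefore
$$\theta=h\Big(\sum_i e_i\,i\Big)=\sum_x(e_{p(x)}t_x)\,x$$
for some summable family $(e_i)$. Comparing coefficients, we see that $(e_i)$ is a
local unit.
\end{proof}

\begin{proposition}\label{crit-exact}
For a directed set $I$, consider the statements:
\begin{rlist}
\item the category $\Con R$ is $I$-exact;
\item every family $(t,p)$ over $I$ has a partition of unity.
\end{rlist}
Then {\rm(i)} implies {\rm(ii)}. If $\Con R$ is agreeable, the two are equivalent.
\end{proposition}

\begin{proof}
(i)$\Ra$(ii) Given $(t,p)$, put $F=R[[X]]$ and
$F_i=R[[\{x\in X\mid p(x)\le i\}]]\subseteq F$. The index sets of the $F_i$ form a
directed family with union $X$, and the free contramodule functor preserves
colimits. Hence $\colim F_i=F$ and $\colim F/F_i=0$. Consider the morphism
$h:R\to F$, $r\mapsto\sum_x(rt_x)x$, and the subcontramodules
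$$K_i=h^{-1}(F_i)=\{r\in R\mid rt_x=0\text{ whenever }p(x)\not\le i\}.$$
Applying (i) to the exact sequences $0\to K_i\to R\to F/F_i$ gives $\colim K_i=R$.
By Lemma \ref{generate}, there is an expression $1=\sum_{y\in Y}s_yr_y$ with $(s_y)$
summable and $r_y\in K_{q(y)}$, for some map $q:Y\to I$. The elements
$$f_i=\sum_{q(y)=i}s_yr_y\in K_i$$
form a summable family with sum $1$. This is a partition of unity for $(t,p)$.
\smallskip

Now let $\Con R$ be agreeable.

(ii)$\Ra$(i) Let $(N_i)_{i\in I}$ be a direct system with transition morphisms
$\varphi_{ij}:N_i\to N_j$, and let $M_i\subseteq N_i$ be a subsystem with canonical
morphisms $\alpha_i:M_i\to\colim M_i$. Suppose that $\xi\in\colim M_i$ is mapped to
zero in $\colim N_i$. We have to show that $\xi=0$.

By Lemma \ref{generate}, $\xi=\sum_{x\in X}t_x\,\alpha_{p(x)}m_x$ with
$m_x\in M_{p(x)}$. The element
\begin{equation}\label{first}
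\eta=\sum_{x\in X}t_x\,\iota_{p(x)}m_x\in\coprod_i N_i
\end{equation}
lies in the kernel of $\coprod_i N_i\to\colim N_i$. This kernel is generated by the
images of the morphisms $\iota_a-\iota_b\varphi_{ab}$ with $a\le b$. So a second
application of the lemma yields
\begin{equation}\label{second}
\eta=\sum_{z\in Z}s_z\big(\iota_{a(z)}n_z-\iota_{b(z)}\varphi_{a(z)b(z)}n_z\big),
\end{equation}
where $(s_z)$ is summable, $a(z)\le b(z)$ and $n_z\in N_{a(z)}$.

Apply (ii) to the family on the disjoint union of $X$ and $Z$ given by $(t,p)$ and
$(s,b)$. We obtain a summable family $(f_i)$ with sum $1$ such that $f_it_x=0$
unless $p(x)\le i$, and $f_is_z=0$ unless $b(z)\le i$.

Fix $i\in I$ and define $\rho_i:\coprod_j N_j\to N_i$ by
$\rho_i\iota_j=\varphi_{ji}$ for $j\le i$ and $\rho_i\iota_j=0$ otherwise.
From (\ref{first}) we get
$$\rho_i(f_i\eta)=\sum_{p(x)\le i}(f_it_x)\,\varphi_{p(x)i}m_x=:\xi_i ,$$
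and this is an element of $M_i$. If we multiply (\ref{second}) by $f_i$, only terms
with $a(z)\le b(z)\le i$ remain, and $\rho_i$ annihilates the bracket in each of
them. Hence $\xi_i=0$, and consequently
$$f_i\xi=\sum_{p(x)\le i}(f_it_x)\,\alpha_{p(x)}m_x=\alpha_i\xi_i=0 .$$
Finally, Proposition \ref{crit-agree} provides a summable family $(e_i)$ with
$e_if_i=f_i$ for all $i$. By (\ref{collect}) and (\ref{expand}),
$$\xi=\Big(\sum_i f_i\Big)\xi=\sum_i(e_if_i)\,\xi=\sum_i e_i\,(f_i\xi)=0 .$$
\end{proof}

Together, the two criteria describe the Grothendieck categories among the
categories of contramodules.

\begin{theorem}\label{crit-groth}
The following are equivalent:
\begin{blist}
\item $\Con R$ is a Grothendieck category;
\item for every summable family $(t_x)_{x\in X}$ there is a summable family $(f_F)$,
indexed by the finite subsets $F\subseteq X$, with $\sum_F f_F=1$ and $f_Ft_x=0$
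for all $x\notin F$.
\end{blist}
\end{theorem}

\begin{proof}
(a)$\Ra$(b) Apply Proposition \ref{crit-exact} to the directed set of finite subsets
of $X$ and the map $x\mapsto\{x\}$.
\smallskip

(b)$\Ra$(a) Let $(t,p)$ be a family over a set $I$ and choose $(f_F)$ as in (b). Let
$e_i$ be the sum of all $f_F$ with $i\in p(F)$. An open right ideal contains almost
all $f_F$ and therefore almost all $e_i$. Moreover,
$e_{p(x)}t_x=\sum_F f_Ft_x=t_x$. So $\Con R$ is agreeable by Proposition
\ref{crit-agree}.

If $I$ is directed, choose an upper bound $q(F)\in I$ of each finite set $p(F)$. The
elements $\sum_{q(F)=i}f_F$, $i\in I$, form a partition of unity for $(t,p)$. Hence
$\Con R$ is $I$-exact by Proposition \ref{crit-exact}.
\end{proof}

\begin{corollary}\label{positive}
Let $\Con R$ be agreeable. If either
\begin{rlist}
\item $R$ has a countable base of neighbourhoods of zero, or
\item $R$ is commutative,
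\end{rlist}
then $\Con R$ is a Grothendieck category.
\end{corollary}

\begin{proof}
We check \ref{crit-groth}(b) for a summable family $(t_x)_{x\in X}$.

In case (i), only countably many $t_x$ are nonzero, so we may assume that $X$ is
countable. Then its finite subsets form a countable directed set, and Propositions
\ref{countable} and \ref{crit-exact} apply.

In case (ii), choose a summable family $(e_x)$ with $e_xt_x=t_x$ and put
$$f_F=\prod_{x\in F}e_x\prod_{x\notin F}(1-e_x).$$
Modulo an open ideal $J$, only the finite set $E=\{x\mid e_x\notin J\}$ contributes
to the second product, so $f_F$ is well defined. We have $f_F\in J$ unless
$F\subseteq E$, and $\sum_{F\subseteq E}f_F\equiv1$ modulo $J$. Thus $(f_F)$ is
summable with sum $1$. For $x\notin F$, the equation $(1-e_x)t_x=0$ gives
$f_Ft_x=0$.
\end{proof}

\section{Triangular matrices with constant row sums}

Throughout this section, $k$ is a nonzero commutative ring and $\La$ is a directed
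set without a greatest element.

\begin{thm}\label{ring}{\bf The ring $R_\La$.} \em
Let $V$ be the free $k$-module with basis $(v_\la)_{\la\in\La}$. Its endomorphisms
are written on the right and identified with row-finite matrices $r=(r_{\la\mu})$,
so that the row of $r$ with index $\la$ is $v_\la r=\sum_\mu r_{\la\mu}v_\mu$. Let
$R_\La$ be the set of all such matrices for which
\begin{rlist}
\item $r_{\la\mu}=0$ unless $\la\le\mu$, and
\item the row sum $\chi(r)=\sum_\mu r_{\la\mu}$ does not depend on $\la$.
\end{rlist}
This is a $k$-algebra, and $\chi:R_\La\to k$ is an algebra homomorphism.

For finite subsets $E\subseteq\La$, we take the right ideals
$$J_E=\{r\in R_\La\mid v_\la r=0\text{ for all }\la\in E\}$$
as a base of neighbourhoods of zero. Given $r$ and $E$, let $E'$ be the finite set
of those $\mu$ with $r_{\la\mu}\ne0$ for some $\la\in E$. Then
$rJ_{E'}\subseteq J_E$, so multiplication is continuous. In a Cauchy net every row
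is eventually constant. The limit matrix satisfies (i) and (ii), because each
instance of these conditions involves at most two rows. Hence $R_\La$ is a
topological ring in the sense of \ref{top-ring}.

A family $(t_x)$ in $R_\La$ is summable if and only if, for each $\la$, we have
$v_\la t_x=0$ for almost all $x$. Its sum is formed row by row. Looking at a single
row, we see that almost all $\chi(t_x)$ vanish and that
$\chi(\sum_x t_x)=\sum_x\chi(t_x)$.
\end{thm}

\begin{thm}\label{elements}{\bf Some elements of $R_\La$.} \em
Let $g:\La\to\La$ be a map with $\la\le g(\la)$ for all $\la$, and let
$S\subseteq\La$. We define matrices $[g]$ and $[g;S]$ by
$$v_\la[g]=v_{g(\la)},\qquad
v_\la[g;S]=\begin{cases}v_\la-v_{g(\la)}&\text{for }\la\in S,\\
                        0&\text{for }\la\notin S.\end{cases}$$
Both belong to $R_\La$, with $\chi([g])=1$ and $\chi([g;S])=0$.

For a cofinal subset $G\subseteq\La$, we can choose $g$ with values in $G$ and with
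$g(\la)=\la$ for all $\la\in G$. Such a map is called a \emph{retraction onto} $G$.
It is not required to preserve the order.
\end{thm}

\begin{proposition}\label{R-agree}
If $\La$ is $\sigma$-directed, then $\Con{R_\La}$ is agreeable.
\end{proposition}

\begin{proof}
By Proposition \ref{crit-agree}, we have to find a local unit for a family $(t,p)$
over a set $I$. For $i\in I$, put
$$G_i=\{\la\in\La\mid v_\la t_x=0\text{ for all }x\in p^{-1}(i)\}.$$
Since $t$ is summable, each $\la\in\La$ lies in $G_i$ for almost all $i$.

We claim that the set $I_0=\{i\in I\mid G_i\text{ is not cofinal}\}$ is finite.
Otherwise, take distinct elements $i_1,i_2,\dots$ of $I_0$. For each $n$ there is
some $\la_n\in\La$ which lies below no element of $G_{i_n}$. An upper bound of the
$\la_n$ then belongs to none of the sets $G_{i_n}$, and this is a contradiction.

For $i\notin I_0$ choose a retraction $g_i$ onto $G_i$, and define
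$$e_i=\begin{cases}1&\text{for }i\in I_0,\\
                   1-[g_i]&\text{for }i\notin I_0.\end{cases}$$
If $i\notin I_0$ and $\la\in G_i$, then $v_\la e_i=0$. For fixed $\la$ this applies
to almost all $i$, so $(e_i)$ is summable. Now let $p(x)=i\notin I_0$. Since
$g_i(\la)\in G_i$, we have $v_\la[g_i]t_x=v_{g_i(\la)}t_x=0$ for every $\la$. Thus
$e_it_x=t_x$. For $p(x)\in I_0$ the same equation is trivial.
\end{proof}

We can now determine all the exact direct limits in these categories.

\begin{theorem}\label{main}
Let $\La$ be a $\sigma$-directed set without a greatest element. For any directed
set $I$, the following are equivalent:
\begin{blist}
\item the agreeable category $\Con{R_\La}$ is $I$-exact;
\item for every map $q:\La\to I$ there is some $i\in I$ such that
$\{\la\in\La\mid q(\la)\le i\}$ is cofinal in $\La$.
\end{blist}
\end{theorem}

\begin{proof}
By Propositions \ref{R-agree} and \ref{crit-exact}, condition (a) means that all
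families over $I$ have partitions of unity.
\smallskip

(a)$\Ra$(b) Since $\La$ is directed and has no greatest element, there is a map
$s:\La\to\La$ with $\la<s(\la)$ for all $\la$. Put $t_\la=[s;\{\la\}]$. The only
nonzero row of $t_\la$ is the one with index $\la$, so $t=(t_\la)_{\la\in\La}$ is
summable. For any $r\in R_\La$ and $\mu\in\La$,
\begin{equation}\label{column}
v_\mu\,rt_\la=r_{\mu\la}\,(v_\la-v_{s(\la)}) .
\end{equation}
Hence $rt_\la=0$ if and only if the column of $r$ with index $\la$ is zero.

Given $q:\La\to I$, let $(f_i)$ be a partition of unity for $(t,q)$. As
$\sum_i\chi(f_i)=1\ne0$, there is an $i$ with $\chi(f_i)\ne0$. Every row of this
matrix $f_i$ is nonzero. So, for each $\mu\in\La$, there is some $\la\ge\mu$ with
$(f_i)_{\mu\la}\ne0$. By (\ref{column}) we have $f_it_\la\ne0$, and therefore
$q(\la)\le i$. This proves (b).
\smallskip

(b)$\Ra$(a) Let $(t,p)$ be a family over $I$. For $\la\in\La$, let $q(\la)\in I$ be
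an upper bound of the finite set $\{p(x)\mid v_\la t_x\ne0\}$. Then
\begin{equation}\label{kill}
v_\mu t_x=0\quad\text{whenever }q(\mu)\le i\text{ and }p(x)\not\le i .
\end{equation}
By (b), there is some $i_0\in I$ for which $G=\{\la\mid q(\la)\le i_0\}$ is cofinal.
Let $g$ be a retraction onto $G$. For each $\la$, choose an upper bound
$j(\la)\in I$ of $q(\la)$ and $i_0$, and put $S_i=j^{-1}(i)$. Define
$$f_{i_0}=[g]+[g;S_{i_0}],\qquad f_i=[g;S_i]\quad\text{for }i\ne i_0 .$$
The row $v_\la f_i$ can be nonzero only for $i=i_0$ and $i=j(\la)$. So $(f_i)$ is
summable, and
$$v_\la\sum_i f_i=v_{g(\la)}+(v_\la-v_{g(\la)})=v_\la$$
shows that its sum is $1$.

The rows of $[g]$ are vectors $v_\mu$ with $q(\mu)\le i_0$. For $\la\in S_i$ we have
$q(\la)\le i$ and $q(g(\la))\le i_0\le i$. Thus every row of $f_i$ is a linear
combination of vectors $v_\mu$ with $q(\mu)\le i$. By (\ref{kill}), $f_it_x=0$
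whenever $p(x)\not\le i$. So $(f_i)$ is a partition of unity for $(t,p)$.
\end{proof}

The special case $\La=\omega_1$ answers the question in \ref{question}.

\begin{theorem}\label{counter}
The category $\Con{R_{\omega_1}}$ is a locally presentable abelian category with a
projective generator, in which
\begin{zlist}
\item all canonical morphisms $\coprod_i M_i\to\prod_i M_i$ are monomorphisms;
\item products, coproducts and countable direct limits are exact;
\item direct limits over $\omega_1$ are not exact.
\end{zlist}
In particular, it is not a Grothendieck category.
\end{theorem}

\begin{proof}
Assertion (1) is Proposition \ref{R-agree}, and (2) follows from \ref{contra} and
Proposition \ref{countable}. For (3), note that the identity map of $\omega_1$
violates \ref{main}(b).
\end{proof}

The failure of AB5 can also be seen directly. Write $R=R_{\omega_1}$ and let
$h:R\to R[[\omega_1]]$ be given by $h(r)=\sum_\la(rt_\la)\la$, with $t_\la$ as in
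the proof of Theorem \ref{main}. The contramodule $R[[\omega_1]]$ is the direct
limit of its subcontramodules $R[[\alpha]]$, $\alpha<\omega_1$. By (\ref{column}),
$h^{-1}(R[[\alpha]])$ consists of the matrices whose columns from $\alpha$ onwards
are zero. The row with index $\alpha$ of such a matrix vanishes. So all these
preimages lie in the proper subcontramodule $\ker\chi$ of $R$.

The ring $R_{\omega_1}$ has a base of neighbourhoods of zero of cardinality
$\aleph_1$, which is the least possible by Corollary \ref{positive}.

\section{Exact direct limits in agreeable categories}

We now apply Theorem \ref{main} to other directed sets $\La$. The ring $k$ is still
an arbitrary nonzero commutative ring. The first application shows that Proposition
\ref{countable}(2) cannot be improved for any directed set.

\begin{theorem}\label{cofinality}
For a directed set $I$, the following are equivalent:
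\begin{blist}
\item $I$ has countable cofinality;
\item every cocomplete agreeable abelian category is $I$-exact;
\item every agreeable category of contramodules over a topological ring is
$I$-exact.
\end{blist}
\end{theorem}

\begin{proof}
(a)$\Ra$(b) is Proposition \ref{countable}, and (b)$\Ra$(c) is clear.
\smallskip

(c)$\Ra$(a) Assume that $I$ has no countable cofinal subset. Let $\La$ be the set of
countable subsets of $I$, ordered by inclusion. It is $\sigma$-directed, and it has
no greatest element because $I$ is uncountable. For $S\in\La$, choose $q(S)\in I$
which lies below no element of $S$.

Let $i\in I$. If $S\in\La$ contains $i$, then $q(S)\not\le i$. So no element of
$\{S\mid q(S)\le i\}$ lies above $\{i\}$, and this set is not cofinal in $\La$. By
Theorem \ref{main}, the agreeable category $\Con{R_\La}$ is not $I$-exact.
\end{proof}

\begin{thm}\label{chains}{\bf The rings $R_\kappa$.} \em
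Let $\kappa$ be an uncountable regular cardinal. It is $\sigma$-directed, and its
cofinal subsets are the subsets of cardinality $\kappa$. So Theorem \ref{main} says
that $\Con{R_\kappa}$ is $I$-exact if and only if $I$ has \emph{calibre} $\kappa$,
that is, every family in $I$ indexed by $\kappa$ has a bounded subfamily indexed by
a set of cardinality $\kappa$.

This holds if $I$ has fewer than $\kappa$ elements, since then a map $\kappa\to I$
has a fibre of cardinality $\kappa$. It also holds if $I$ is a regular cardinal
greater than $\kappa$, since then every map $\kappa\to I$ is bounded. It fails for
$I=\kappa$.
\end{thm}

For a cocomplete abelian category $\A$, let $\Sigma(\A)$ be the class of all
infinite regular cardinals $\kappa$ for which $\A$ is not $\kappa$-exact. We have
just seen that
\begin{equation}\label{single}
\Sigma(\Con{R_\kappa})=\{\kappa\}.
\end{equation}

\begin{theorem}\label{spectrum}
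For a class $\Sigma$ of infinite regular cardinals, the following are equivalent:
\begin{blist}
\item $\Sigma$ is a set and does not contain $\omega$;
\item $\Sigma=\Sigma(\A)$ for an agreeable locally presentable abelian category $\A$;
\item $\Sigma=\Sigma(\Con R)$ for a topological ring $R$ such that $\Con R$ is
agreeable.
\end{blist}
\end{theorem}

\begin{proof}
(c)$\Ra$(b) follows from \ref{contra}.
\smallskip

(b)$\Ra$(a) By Proposition \ref{countable}, $\omega\notin\Sigma(\A)$. If $\A$ is
locally $\mu$-presentable, then $\mu$-directed colimits in $\A$ commute with finite
limits \cite[Proposition 1.59]{AR}. So all members of $\Sigma(\A)$ are smaller than
$\mu$.
\smallskip

(a)$\Ra$(c) If $\Sigma$ is empty, take the discrete ring $k$. Otherwise, let
$R=\prod_{\kappa\in\Sigma}R_\kappa$ with the product topology. A family in $R$ is
summable if and only if its projections to all the factors are summable, and sums
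and products are formed in each factor separately. Thus a family in $R$ has a local
unit, or a partition of unity, if and only if each of its projections has one.
Moreover, every summable family in a factor is the projection of a summable family
in $R$.

By Propositions \ref{crit-agree} and \ref{R-agree}, it follows that $\Con R$ is
agreeable. By Proposition \ref{crit-exact}, it is $I$-exact if and only if all the
categories $\Con{R_\kappa}$, $\kappa\in\Sigma$, are $I$-exact. Now (\ref{single})
gives $\Sigma(\Con R)=\Sigma$.
\end{proof}

We close with a directed set which is not a chain. Let $\N^\N$ carry the pointwise
order. Recall that $h\in\N^\N$ \emph{eventually dominates} $g$ if $g(n)\le h(n)$ for
almost all $n$. The \emph{bounding number} $\mathfrak b$ is the least cardinality of
a subset of $\N^\N$ whose members are not all eventually dominated by one function.
It is uncountable, it equals $\aleph_1$ under the continuum hypothesis, and it
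equals $2^{\aleph_0}$ under Martin's axiom (see \cite{Bl}).

\begin{corollary}\label{independent}
The category $\Con{R_{\omega_1}}$ is $\N^\N$-exact if and only if
$\mathfrak b>\aleph_1$. So, if ZFC is consistent, this exactness can be neither
proved nor refuted in ZFC.
\end{corollary}

\begin{proof}
By \ref{chains}, we need the familiar fact that $\N^\N$ has calibre $\omega_1$
exactly when $\mathfrak b>\aleph_1$. We recall its proof.

Let $\mathfrak b>\aleph_1$ and let $q:\omega_1\to\N^\N$ be a map. Some $h$ eventually
dominates all the $q(\alpha)$. Each $q(\alpha)$ is then pointwise below one of the
functions $\max(h,m)$, $m\in\N$, and the same $m$ works for uncountably many
$\alpha$.

If $\mathfrak b=\aleph_1$, take a family $(h_\beta)_{\beta<\omega_1}$ which is not
eventually dominated by one function. For $\alpha<\omega_1$, choose $q(\alpha)$
eventually dominating the countably many $h_\beta$ with $\beta\le\alpha$. A common
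upper bound of $q(\alpha)$ for uncountably many $\alpha$ would eventually dominate
every $h_\beta$. So there is no such bound.

The last claim follows because both the continuum hypothesis and Martin's axiom with
$2^{\aleph_0}>\aleph_1$ are consistent relative to ZFC.
\end{proof}

\end{document}
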